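# Dissipation in Nanomechanical Resonators at Finite Strain Amplitude

Claude

*Autonomous unpublished manuscript*

We have calculated exactly the low-frequency relaxational dissipation of the standard tunneling model at arbitrary strain amplitude. It is independent of frequency and of the strength of the bath coupling, and depends on temperature only through the ratio $a$ of strain modulation to thermal energy. For an Ohmic bath, the quality factor relative to its small-amplitude value obeys $Q/Q_0=\ln[(a/2)\ln a]+o(1)$ at large $a$. We prove that over the three decades $0.15\le a\le150$, the dissipation rises with temperature with a mean exponent between 0.2 and 0.3. The unmodified model thus yields exponents of the size reported for nanocrystalline-diamond beams. We do not establish that this mechanism operated in those samples, but we give a direct test.

Nanocrystalline diamond gives nanomechanical beams very high resonant frequencies, but their low-temperature dissipation resembles that of a glass. Hutchinson *et al.* [1] found $Q^{-1}\approx10^{-4}$, rising roughly as $T^{0.2}$. They attributed it to tunneling states and left the exponent unexplained. Exponents near 1/3 have since been reported in silicon [2] and ultrananocrystalline diamond [3].

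In linear response, the tunneling model [4,5] gives a relaxational loss that crosses over from $T^s/\omega$ to a plateau $Q_0^{-1}$. Here $s=3$ for bulk phonons, $s=1/2$ for flexural modes of a beam [6], and $s=1$ for Ohmic baths, such as flexural modes of a plate [7] or conduction electrons [8]. The loss is a function of $T^s/\omega$ alone, so it cannot depend on temperature without depending on frequency.

Relaxational loss becomes nonlinear once the strain modulation exceeds $k_BT$. This idea is due to Galperin, Gurevich and Parshin [9] and Laikhtman [10], and was developed by Stockburger *et al.* [11]. We recall the leading inverse-logarithmic law for metals from that literature, whose full texts we have not rechecked, and claim no priority for it. Drive-dependent loss has been seen in metallic glasses [12] and, recently, in quartz forks [13]. Here we obtain a formula for the entire nonlinear plateau, two further terms of its asymptotics, and rigorous bounds on the exponent at finite amplitude.

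Each defect has tunneling amplitude $\Delta$, asymmetry $\epsilon=\epsilon_0+2\gamma u\cos\omega t$, and splitting $E=\sqrt{\epsilon^2+\Delta^2}$. Here $\gamma$ is the deformation potential and $u$ the strain amplitude, both taken uniform. The density of defects is $(P/2)\,d\epsilon_0\,d\Delta/\Delta$, with $\epsilon_0$ of either sign. The population difference $p$ obeys the usual weak-coupling, adiabatic rate equation,

$$\dot p=-\kappa\Delta^2E^{s-2}\coth\frac{E}{2k_BT}\left(p-\tanh\frac{E}{2k_BT}\right),\tag{1}$$

with $0<s\le2$. By the plateau we mean the limit $R=\kappa(2k_BT)^s/\omega\to\infty$ at fixed $a=\gamma u/k_BT$. Its small-amplitude value is $Q_0^{-1}=\pi P\gamma^2/2M$, where $M$ is the elastic modulus.

Our method is to measure time by accumulated relaxation. Put $\phi=\omega t$ and

$$x=\frac{\epsilon}{2k_BT}=x_0+a\cos\phi,\qquad m(x)=\tanh x,\qquad g(x)=x^{s-2}\coth x .$$

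By symmetry it suffices to treat $x>0$ and $0\le\phi\le\pi$. Define the clock $\Theta=\int_0^\phi g\,d\phi$, and a coordinate $\xi$ as follows.

- A *noncrossing* defect has $x_0>a$. We set $S=\Theta(\pi)$ and $\xi=\tan(\pi\Theta/2S)$.
- A *crossing* defect has $x_0=-a\cos\phi_0$. Then $x$ vanishes at $\phi_0$, where $\Theta$ diverges, and we set $\xi=\Theta$.

The central result of this Letter is that the plateau dissipation is $Q^{-1}=Q_0^{-1}F(a)$, with

$$F(a)=\frac{2}{\pi^2a^2}\int_{-a}^{\infty}dx_0\iint k\;dx\,dm(x'),\qquad k=\ln\left|\frac{\xi+\xi'}{\xi-\xi'}\right|.\tag{2}$$

Both $x$ and $x'$ run over the positive values that the defect visits, and primes denote evaluation at $x'$. For $s=1$ we further show that

$$F(a)\ge1-1.09a\quad\text{for all }a>0,\tag{3}$$

$$1/F(a)=\ln a+\ln\ln a-\ln2+o(1)\quad\text{as }a\to\infty,\tag{4}$$

$$0.2<\frac{\ln[F(0.15)/F(150)]}{\ln1000}<0.3 .\tag{5}$$

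At fixed amplitude $a\propto1/T$, so Eq. (5) bounds the mean slope of $\ln Q^{-1}$ against $\ln T$. We derive these four statements in turn.

To obtain Eq. (2), let $\lambda=R(\Delta/2k_BT)^2$ and $r=\sqrt{x^2+\lambda/R}$. Equation (1) becomes $dp/d\phi=-\lambda g(r)[p-m(r)]$. The energy lost per cycle is $k_BT\,W$, where $W=-\oint p\,dr$. Summing over defects and dividing by $\pi Mu^2$ gives

$$\frac{Q_0}{Q}=\frac1{\pi^2a^2}\int_{-\infty}^\infty dx_0\int_0^\infty W\,\frac{d\lambda}{\lambda}.\tag{6}$$

We first justify taking $R\to\infty$ under the integral. Let $V=\oint|dm|\le4a\,\mathrm{sech}^2r_{\min}$. The periodic solution satisfies $|p-m|\le V$, and integrating the equation for $|p-m|$ over a period gives $\lambda\oint g|p-m|\,d\phi\le V$. Hence $|W|\le aV/\lambda g_{\min}$. We also have $W=\oint(r-r_{\min})\,dp$, and splitting this at $r=\eta$ gives $|W|\le V[\eta+4\pi a\lambda g(\eta)]$. Choosing $\eta=\lambda^{1/4}$ for $\lambda<1$, we find

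$$|W|\le C(a)\,e^{-|x_0|}\min(\lambda^{1/4},\lambda^{-1}),$$

uniformly in $R$, with $C(a)$ locally bounded. By dominated convergence we may set $r=|x|$, and the limit is continuous in $a$.

In clock time the equation is now $dp/d\Theta=-\lambda(p-m)$. For a crossing defect, an excursion to $x>0$ lasts from $\Theta=-\infty$ to $\infty$, so the initial population is forgotten. Substituting $p-m=-\int_{\Theta'<\Theta}e^{-\lambda(\Theta-\Theta')}dm'$ and folding the rising half onto the falling half gives the loss of the excursion as

$$\iint G\,dx\,dm(x'),\qquad G=e^{-\lambda|\Theta-\Theta'|}-e^{-\lambda(\Theta+\Theta')}.$$

For a noncrossing defect, summing over earlier periods gives instead

$$G=\frac4S\sum_{n\ge1}\frac{\lambda\sin\nu_n\Theta\,\sin\nu_n\Theta'}{\lambda^2+\nu_n^2},\qquad\nu_n=\frac{n\pi}S .$$

Both kernels are nonnegative, being $2\lambda$ times a Dirichlet Green function. In both cases $\int G\,d\lambda/\lambda=k$. This follows from Frullani's integral in the first case, and in the second from

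$$2\sum_{n\ge1}\frac{\sin n\theta\sin n\theta'}{n}=\ln\left|\frac{\tan(\theta/2)+\tan(\theta'/2)}{\tan(\theta/2)-\tan(\theta'/2)}\right|.\tag{7}$$

Negative $x$ supplies a factor of two, which proves Eq. (2). The inner double integral is a bilinear version of Douglas's boundary form of the Dirichlet energy [14].

From here on $s=1$. Our estimates rest on comparing clocks. With $d=|\ln(\xi/\xi')|$, the kernel is the decreasing function

$$k(d)=\ln\coth\frac d2=2\sum_{n\ \rm odd}\frac{e^{-nd}}n ,\tag{8}$$

and $k(cd)\le k(d)-\ln c$ for $0<c\le1$.

Linear response corresponds to $\xi=\tan(\phi/2)$ over the whole half cycle. Call its distance and kernel $d_0$ and $k_0$. Equation (7) gives $\int k_0\,dx=\pi a\sin\phi'$, and at fixed $x'$ we have $dx_0=a\sin\phi'\,d\phi'$. The kernel $k_0$ therefore gives $F=1$, distributed with weight

$$(2/\pi)\sin^2\phi'\,d\phi'\,dm(x').\tag{9}$$

For a crossing defect, let $X=a+x_0$ and $\bar X=a-x_0$, and consider the four clock rates

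$$\frac1{1+\cos\phi}=\frac a{x+\bar X},\qquad\frac1x,\qquad\frac{\coth x}x,\qquad\frac{\sqrt{x+\bar X}}{x^{5/2}} .$$

The ratio of each to its predecessor increases with $\phi$. So does the ratio of their integrals, and $d$ therefore increases along the list. The four kernels consequently satisfy

$$k_0\ge k_1\ge k\ge k_2 .\tag{10}$$

For a noncrossing defect, define $b=\sin\phi\;d\ln\xi/d\phi$, so that $d=|\int_\phi^{\phi'}b\,d\phi/\sin\phi|$. Let $\tau=1/g=x\tanh x$. We claim that $b=\bar\tau(x)/\tau(x)$, where $\bar\tau$ is a secant of $\tau$ through two visited points $x_1<x<x_2$.

To see this, put $\theta=\pi\Theta/S$. Define $\psi$ by $\tan(\psi/2)=c\tan(\phi/2)$, with $c$ chosen so that $\psi=\theta$ at the given point. Then $d\psi/d\phi=\sin\psi/\sin\phi$, and its reciprocal is affine in $x$. Since $\theta-\psi$ also vanishes at $0$ and $\pi$, Rolle's theorem gives a point on each side where $d\theta/d\psi=1$. The affine function $\tau\,d\theta/d\psi$ is thus a secant of $\tau$. At the given point $b=d\theta/d\psi$, which proves the claim.

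It follows that

$$\tfrac12\le b\le1+\frac{a^2\sin^2\phi}{x^2},\qquad\text{and}\qquad b\ge\frac{\sin a}a\quad\text{if }a<\pi.\tag{11}$$

The first inequality holds because $\tau$ lies between the convex function $x^2/(1+x)$ and twice that function. For the second, $\sqrt\tau$ is concave, with logarithmic derivative between $0$ and $1/x$. Bounding it by its tangent gives $\bar\tau/\tau\le1+(x-x_1)(x_2-x)/x^2$. For the third,

$$-\frac1\tau\frac{d^2\tau}{dx^2}=2\left(1-\frac1\tau\right)\mathrm{sech}^2x\le8e^{-2x}(x-1)_+<\frac14 .$$

Sturm comparison puts $\tau$ below its interpolant by $\sin(x/2)$ and $\cos(x/2)$, which is at most $\bar\tau a/\sin a$.

We can now prove Eq. (3). Restore both signs of $x$, with $k=0$ between opposite signs. For any kernel $k_-\le\min(k,k_0)$, the bound $dm/dx\le1$ gives

$$1-F\le a\int_0^\infty(1-D)\,d\zeta,\qquad D=\frac2{\pi^2a^2}\iint k_-\,dx\,dx',\qquad\zeta=\frac{x_0}a .$$

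For $\zeta<1$ take $k_-=k_2$ on each excursion. Its clock has the parametrization $x=X/(1+y^2)$, $\Theta\propto y+y^3/3$. Using $k_2=2\int_0^\infty\sin\nu\Theta\sin\nu\Theta'\,d\nu/\nu$ and the Airy integral,

$$\iint k_2\,dx\,dx'=\frac{2X^2}3\int_0^\infty\nu K_{1/3}^2(2\nu/3)\,d\nu=\frac{\pi X^2}{2\sqrt3}.$$

The two excursions have heights $a(1\pm\zeta)$, so $D=2(1+\zeta^2)/(\sqrt3\pi)$.

For $\zeta>1$, Eq. (11) allows $k_-=k(d_0+a|1/x-1/x'|)$. We apply Jensen's inequality to Eq. (8), using $\sinh d_0=|\cos\phi-\cos\phi'|/(\sin\phi\sin\phi')$. This gives

$$D\ge\exp\left[-\frac2{\pi^2}\left(\int_0^\pi\frac{\sin^2\phi\,d\phi}{\zeta+\cos\phi}\right)^2\right]=e^{-2q^2},\qquad q=\zeta-\sqrt{\zeta^2-1}.$$

Since $|d\zeta/dq|=(1-q^2)/2q^2$, the two ranges together yield

$$\frac{1-F}a\le1-\frac8{3\sqrt3\pi}+\int_0^1(1-q^2)\left(1-q^2+\tfrac23q^4\right)dq<1.09,$$

where the last integral is $4/7$. This proves Eq. (3). In the other direction, Eqs. (9)–(11) give $F\le1+(8/\pi^2)\ln(a/\sin a)$ for $a<\pi$. Thus $F\to1$ as $a\to0$, and

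$$0.836<F(0.15)<1.004 .\tag{12}$$

At large amplitude the crossing defects dominate. Put $v=a\sin\phi_0$ and $\ell=v\int_0^\phi d\phi/x$. Direct integration gives

$$Y\equiv\frac{2a\sin^2\phi_0}x=2(\cosh\ell+\cos\phi_0),\qquad\cosh\ell=\frac{a\sin^2\phi}x+\cos\phi,\qquad\ell\le\ln\frac{2a}x .\tag{13}$$

As a function of $\ell$ on the real line, $\rho=x/2v\phi_0$ is a probability density with variance $\sigma^2=(\pi^2-\phi_0^2)/3$.

The crossing part of $F$ equals $\langle j\rangle$, where $j(x')=(2v\phi_0)^{-1}\int k\,dx$. The average uses the probability measure

$$(4/\pi^2)\,\phi_0\sin^2\phi_0\,d\phi_0\,dm(x'),$$

and $j$, $\ell'$ and $\Theta'$ are set to zero when $x'>X$. We need the standard integrals

$$\langle\ln\sin^2\phi_0\rangle=1-\ln4,\qquad\langle\ln x'\rangle=-\ln(4e^{\gamma_E}/\pi),\qquad\langle x'\rangle=\ln2,$$

where $\gamma_E$ is Euler's constant. We also use $\langle x'^{1/2}\rangle<0.7582$ and $\langle x'^{3/2}\rangle<0.7193$, which follow from $\langle x'^\mu\rangle=2^{1-\mu}\Gamma(1+\mu)\sum_{n\ge1}(-1)^{n-1}n^{-\mu}$.

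To prove Eq. (4), let $L=\ln a$. Noncrossing defects have $\sin^2\phi'<2x'/a$ and $a<x_0<a+x'$, and satisfy $k\le k_0+\ln2$. They contribute $O(1/a)$. By Eqs. (9) and (10), the crossing regions $x'>L$ and $\sin\phi_0<1/L$ contribute $O(L^{-3})$. The region $x<\sqrt a$ contributes $O(a^{-1/4})$, by the Cauchy–Schwarz inequality and the square integrability of $k_0$.

In the remaining region $X,\bar X\ge a/2L^2$. The speed $|dx/d\phi|=\sqrt{(X-x)(\bar X+x)}$ therefore equals $v[1+O(a^{-1/3})]$ below $x=\sqrt a$. Above this point $\coth x-1$ is exponentially small. Hence

$$v\Theta'=[\ell_0+U(x')][1+O(a^{-1/3})],$$

where

$$\ell_0=\ln(2a\sin^2\phi_0),\qquad U(x)=-\ln x+\int_x^\infty(\coth y-1)\frac{dy}y .$$

For $x>\sqrt a$ and large $a$, we have $\Theta/\Theta'<2/3$, so $k=2\Theta/\Theta'+O(\Theta^3/\Theta'^3)$. Since $\int\ell\,dx=v\phi_0$ and $\int\ell^3dx=3\sigma^2v\phi_0$, we obtain

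$$F=\langle1/(\ell_0+U)\rangle+O(L^{-3}),$$

with the average restricted to this region.

Now $dU/dx=-g$, so $U=1/x+O(1)$ at small $x$. Integration by parts gives $\int_\eta^\infty U\,dm=-\ln\eta-1+o(1)$ as $\eta\to0$. Take $\eta=L^{-1/2}$. The range $x'<\eta$ contributes $\ln(\eta\ell_0)+o(1)$ to $\int U\,dm/(1+U/\ell_0)$, and the rest contributes $-\ln\eta-1+o(1)$. Uniformly in the region, therefore,

$$\int\frac{dm}{\ell_0+U}=\frac1{\ell_0}-\frac{\ln\ell_0-1+o(1)}{\ell_0^2}.$$

Using $\ell_0=L+O(\ln L)$ and $\langle\ell_0\rangle=L+1-\ln2$, we find $F=L^{-1}-L^{-2}\ln(L/2)+o(L^{-2})$. This is Eq. (4).

Equation (5) requires explicit bounds at $a=150$, and we begin with the upper one. Replacing $k$ by $k_1$ and integrating by parts gives

$$j\le\mathrm{P.V.}\int\frac{\rho(\ell)\,d\ell}{\ell'-\ell}.$$

The density $\rho$ is proportional to $\prod_{n\in\mathbb Z}[1+\ell^2/((2n+1)\pi+\phi_0)^2]^{-1}$, and so is a mixture of centered Gaussians. For a Gaussian of variance $\sigma_G^2$, the principal value is $2y\mathcal D(y)/\ell'$. Here $y=\ell'/\sqrt2\sigma_G$ and $\mathcal D$ is Dawson's integral.

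The function $e^{y^2}(1/2y+1/2y^3-\mathcal D)$ has derivative $e^{y^2}(y^2-3)/2y^4$. It is positive at its minimum, because $\mathcal D(\sqrt3)<0.37$ [15]. Hence $2y\mathcal D\le1+y^{-2}$, and averaging over the mixture gives

$$j\le1/\ell'+2\sigma^2/\ell'^3 .$$

Put $z=[2\cosh(\ell'/2)]^{-1}\le Y'^{-1/2}$. For $\ell'\ge3$,

$$1/\ell'\le0.113+1.086z,\qquad1/\ell'^3\le0.0028+0.8z^2 .$$

These lines are the tangents at $\ell'=5.77$ and $5.4$, rounded upward. As a function of $z$ or $z^2$ respectively, each left side has one inflection point and is concave at the point of tangency. It therefore suffices to check the inequalities at $\ell'=3$, where they hold. The required averages are

$$\langle Y'^{-1/2}\rangle=\frac{4\langle\sqrt{x'}\rangle}{\pi\sqrt{2a}}<0.05574,\qquad\langle2\sigma^2\rangle=\frac{\pi^2+3}3,\qquad\left\langle\frac{2\sigma^2}{Y'}\right\rangle=\frac{\pi^2\ln2}{3a}.$$

They bound the contribution of $\ell'\ge3$ by $0.1978$.

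By Eq. (13), all other terms, including the noncrossing ones, have $\sin^2\phi'<h\equiv11.07x'/a$. Their angular weight in Eq. (9) is $(2/\pi)[\arcsin\sqrt h-\sqrt{h(1-h)}]$, which is below $h^{3/2}/2$ for $h\le0.4$. The range $h>0.4$ has weight below $5\times10^{-5}$. The kernel $k_0$ thus contributes less than $0.0073$. The additional $\ln2$ for noncrossing defects contributes at most $4(\ln2)^2/\pi^2a<0.0013$. Adding the three terms gives $F(150)<0.207$.

For the lower bound, keep only crossing defects and $x>x'$, where $k\ge2\Theta/\Theta'$. Since $g\ge1/x$,

$$j\ge\frac\chi{v\Theta'},\qquad\chi=\frac1{\phi_0}\int_0^{\phi_0}\left(1-\frac{x'}x\right)_+d\phi=1-\frac1{v\phi_0}\int_0^{x'}\ell\,dx .$$

Two integrations by parts give $\langle m'v\Theta'\rangle=\langle\ell'\rangle/2$. Moreover, $\sqrt{m'\chi}\ge\sqrt{m'}-(1-\chi)$ and $\langle\sqrt{m'}\rangle=2/3$. The Cauchy–Schwarz inequality then gives

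$$F\ge2\left[\tfrac23-\langle1-\chi\rangle\right]^2/\langle\ell'\rangle .$$

Equation (13) and concavity in $x'$ yield

$$\langle1-\chi\rangle\le\frac{8\ln2}{\pi^2a}\left(1+\ln\frac{2a}{\ln2}\right)<0.0265,$$

$$\langle\ell'\rangle\le\left\langle\ln Y'+\frac2{Y'}\right\rangle=\ln\frac{2a}\pi+1+\gamma_E+\frac{2\ln2}a<6.146 .$$

We conclude that

$$0.133<F(150)<0.207 .\tag{14}$$

By Eqs. (12) and (14), $F(0.15)/F(150)$ lies between $4.03$ and $7.55$. Since $1000^{0.2}<3.99$ and $1000^{0.3}>7.94$, Eq. (5) follows.

We now compare these results with experiment. At least one of the three decades in Eq. (5) has a mean exponent above 0.2, while the exponent of a decade tends to zero as $a\to0$. By continuity, there is an amplitude for which the mean exponent between 1.4 K and 14 K is exactly 0.2. If the resonant driving force is fixed instead, then $u\propto Q$ and a mean exponent $n$ becomes $n/(1-n)$. The range in Eq. (5) then becomes 0.25–0.43, which contains the values of Refs. 2 and 3.

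Small displacements suffice to reach this regime. An in-plane fundamental mode with midpoint amplitude $A$ has peak strain of about $14wA/l^2$. The beams of Ref. 1 have width $w=180$ nm and length $l=2.5$–8 μm. Assuming $\gamma=1$ eV and $A=1$ nm gives peak values $a\approx0.3$–3 at 1.4 K.

Nonuniform strain and a spread in $\gamma$ replace $F$ by its average with weight $\gamma^2u^2$. This broadens the crossover, and Eq. (5) is proved only for the uniform case. The average still depends only on $A/T$, however, so

$$\left.\frac{\partial\ln Q}{\partial\ln A}\right|_T=\left.\frac{\partial\ln Q^{-1}}{\partial\ln T}\right|_A .\tag{15}$$

Wherever this mechanism produces $T^{0.2}$ at fixed amplitude, doubling the amplitude must raise $Q$ by about 15%.

The existing data do not establish the mechanism. Reference 1 does not state its amplitudes, and its 5% agreement between ring-down and swept measurements may count against a strong amplitude dependence. Reference 3 reports driving in the linear regime. The plateau limit also requires fast Ohmic relaxation. This is plausible for defects coupled to the electrons of the gold electrode, but we have not shown it for defects in the diamond, to which Ref. 1 assigns the loss. We do not address the 35–55 K Debye peak, nor the onset of nonlinearity at $a\sim10^{-4}$ reported in Ref. 12.

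In summary, we have obtained the dissipation plateau of the tunneling model at every strain amplitude, for baths with $0<s\le2$. For an Ohmic bath, the loss is independent of frequency and has a mean temperature exponent between 0.2 and 0.3 over three decades. No exponent is inserted into the defect distribution. Measuring ring-down rates against amplitude at several temperatures would test Eq. (15), and would decide whether this is the origin of the weak power laws in nanomechanical resonators.
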